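\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Gnp}{G_{n,p}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{The clique chromatic number of sparse random graphs,\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique coloring of a graph is a vertex coloring without monochromatic maximal cliques, and $\chi_c$ is the least number of colors in such a coloring. Fernandez and Warnke proved that typically $\chi_c(\Gnp)=\Theta(\log(n)/p)$ for most~$p$ with $n^{-2/5}\ll p\ll 1$. We give an explicit number that predicts $\chi_c(\Gnp)$ up to an additive error of $O(p^{-1/2-\eps})$ throughout their range. The error is $O(1)$ for $n^{-1/4}\log n\le p\ll 1$, apart from one narrow window near~$n^{-1/5}$. For $n^{-1/40}\le p\ll 1$ we show that $\chi_c(\Gnp)$ takes one of two explicit consecutive values.

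The main obstacle is posed by color classes that lie almost, but not entirely, inside a neighborhood. We show that such classes displace more vertices than they absorb. The matching colorings come from a weighted second moment argument and a coupling.
\end{abstract}

\section{Introduction}\label{sec:intro}
How precisely can one predict the number of colors that a random graph needs? The usual chromatic number of the binomial random graph~$\Gnp$ is concentrated on two values for $p\le n^{-1/2-\eps}$, see~\cite{SS,Lu,AK97}. It is known explicitly up to an additive constant for $p\le n^{-3/4-\eps}$, see~\cite{AN,CPS}, and it is not concentrated on few values for $p=1/2$, see~\cite{He}. In this paper we show that the clique chromatic number can be predicted up to an additive constant at much higher densities, where it is still polynomially large.

The \emph{clique chromatic number} $\chi_c(G)$ is the least number of colors in a vertex coloring of~$G$ such that no inclusion-maximal clique with at least two vertices is monochromatic. McDiarmid, Mitsche and Pra{\l}at~\cite{MMP} found its typical order in~$\Gnp$ for most $p\le n^{-2/5-\eps}$, and Lichev, Mitsche and Warnke~\cite{LMW} determined it up to logarithmic factors for all~$p$. For constant~$p$, Alon and Krivelevich~\cite{AK18} showed that the order is $\log n$, and Demidovich and Zhukovskii~\cite{DZ} obtained the value up to $O(\log\log n)$ when $p\ge1/2$. The work closest to ours is by Fernandez and Warnke~\cite{FW}. Their main theorem says that with high probability (whp)
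\begin{equation}\label{eq:FW}
\chi_c(\Gnp)=\Theta\bigl(\log(n)/p\bigr)\qquad\text{if $n^{-2/5+\eps}\ll p\ll n^{-1/3}$ or $n^{-1/3+\eps}\ll p\ll1$.}
\end{equation}
They also found the leading constant for $(\log n)^{\omega(1)}n^{-2/5}\le p\ll n^{-1/3}$ and for $n^{-o(1)}\le p\ll 1$.

\subsection{Main results}
Let $k=k(n,p)$ be the least integer with $np^k\le3\log n$, and set
\begin{equation}\label{def:mu}
\mu(x):=\sum_{i\in\{k,k+1\}}\frac{x^i}{i!}\,p^{\binom i2}e^{-np^i}.
\end{equation}
For the set sizes~$x$ that matter, this approximates the expected number of maximal cliques of~$\Gnp$ inside a given set of $x$ vertices. For real $r>1$ let $m_r$ be the positive solution of $\mu(x)=x\log r$. Our prediction is
\begin{equation}\label{def:chi}
\chi^*=\chi^*(n,p):=\min_{r\in\{2,3,\ldots\}}\Bigl\{r+\log_{\frac1{1-p}}\Bigl(\frac{n}{rm_r}\Bigr)\Bigr\}.
\end{equation}
We say that $p$ \emph{avoids window~$j$} if $np^j\ll\log n$ or $np^j>3\log n$. This only excludes edge-probabilities of order $(\log(n)/n)^{1/j}$.

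\begin{theorem}[Main result: additive error]\label{thm:main}
Fix $\eps>0$, and suppose that $n^{-2/5}(\log n)^{1/5}\ll p\ll1$. Then whp
\[
\chi_c(\Gnp)=\chi^*+\begin{cases}
O(p^{-1/2-\eps})&\text{if $p$ avoids window $3$,}\\
O(p^{-\eps})&\text{if $np^3>3\log n$ and $p$ avoids window $4$,}\\
O(1)&\text{if $np^4>3\log n$ and $p$ avoids window $5$.}
\end{cases}
\]
\end{theorem}

The first case contains the whole range of~\eqref{eq:FW}. The last case contains $n^{-1/4}\log n\le p\le n^{-1/5}$ and $n^{-1/5}\log n\le p\ll1$. For larger~$p$ we can name the two possible values.

\begin{theorem}[Two explicit values]\label{thm:two}
If $n^{-1/40}\le p\ll1$, then whp $\chi_c(\Gnp)\in\{t^*,t^*+1\}$, where $t^*:=\lceil\chi^*-p^8\rceil$.
\end{theorem}

For comparison with~\eqref{eq:FW} we record a coarser consequence in closed form.

\begin{corollary}\label{cor:main}
Suppose that $p$ is as in the first case of Theorem~\ref{thm:main}, and let $m:=m_{1/p}$. Then whp $\chi_c(\Gnp)=\log_{\frac1{1-p}}(enp/m)+o(1/p)$. In particular, if $p=n^{-\rho}$ for a fixed $\rho\in(0,2/5)$ with $1/\rho\notin\mathbb Z$, then $k=\lceil1/\rho\rceil$ and whp
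\[
\chi_c(\Gnp)=\frac1p\Bigl[\Bigl(1-\frac{(k+2)\rho}2\Bigr)\log n-\frac{\log(k!\,\rho\log n)}{k-1}+1+o(1)\Bigr].
\]
\end{corollary}

\subsection{Proof difficulties and strategy}
Formula~\eqref{def:chi} describes a coloring with two kinds of classes. A neighborhood contains no maximal clique, and $s$ neighborhoods leave about $n(1-p)^s$ vertices uncolored; this device is used in~\cite{MMP,DZ,FW}. A set of $rx$ vertices has roughly $r^{rx}e^{-r\mu(x)}$ valid balanced $r$-colorings in expectation, which suggests that $r$ further colors can handle $rm_r$ vertices. The optimal~$r$ is about~$1/p$. To get an additive error of~$O(1)$, both counts must therefore be accurate to a relative error of~$p$.

For the lower bound we have to rule out hybrid classes. A class inside a neighborhood can accept some further vertices, which we call guests, if it gives up some of the neighbors. We proceed in three steps:
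\begin{enumerate}[label=(\roman*)]
\item we show that large classes have very few guests, which confines the problem to a small set of vertices;
\item we bound, by a first moment argument, how many of these vertices can be colored by the classes that are far from every neighborhood;
\item we show that, near the optimum, every guest displaces about two or more vertices, and that these cost more in~(ii) than the guest saves.
\end{enumerate}
Step~(i) uses the greedy selection of classes from~\cite{DZ}. It also uses clique candidates that contain a prescribed non-neighbor of each high-degree vertex, as in~\cite{AK18,FW}. The truncation of degrees in Section~\ref{sec:cover} follows~\cite{LMW}, but we need sharper tail bounds, which we get from an exponential supermartingale.

For the upper bound we apply the second moment method to balanced colorings, in the spirit of~\cite{AN,DFG}. Cliques share edges, so we weight each coloring by a second-order approximation of the reciprocal of its probability. This gives a small probability of success, which we boost by concentration, as in~\cite{SS,Fr,Lu}. We do this through Marton's coupling~\cite{Ma}. The coupling reveals the uncolored vertices one at a time, and for $k\ge40$ this lets us show that they need only one extra color.

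\subsection{Organization of the paper}
We next state a technical result and deduce the theorems above from it. Section~\ref{sec:cover} estimates the number of sets without a common neighbor. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, Section~\ref{sec:deferred} contains three routine proofs, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Main technical result: proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}
From now on we fix $0<\eps\le1/10$ and assume that $n^{-2/5}(\log n)^{1/5}\ll p\ll1$. We also assume that $k_0=k_0(n)\ge3$ is an integer such that either $k_0=k-1$, or $k_0=k$ and $np^k\ll\log n$. We set
\begin{equation}\label{def:delta}
\kappa:=\min\{k_0/4,\ (k_0-2)/2\},\qquad\gamma:=\min\{\kappa-\eps,\ 9\},\qquad\delta:=p^\gamma .
\end{equation}

\begin{theorem}[Main technical result]\label{thm:tech}
Let $t^*:=\lceil\chi^*-\delta/p\rceil$. Then whp $t^*\le\chi_c(\Gnp)\le t^*+O(1+\delta p^{-1-\eps})$, where the implicit constant depends only on~$\eps$. If $k\ge40$, then whp $\chi_c(\Gnp)\le t^*+1$.
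\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
After passing to subsequences, the three cases of Theorem~\ref{thm:main} allow us to choose $k_0\ge3$, $k_0\ge4$ and $k_0\ge5$. Then $\kappa\ge1/2$, $\kappa\ge1$ and $\kappa\ge5/4$, respectively, and it remains to rescale~$\eps$. In Theorem~\ref{thm:two} we have $k\ge40$, so that $\delta=p^9$.
\end{proof}

\section{Preparations: sets without a common neighbor}\label{sec:cover}
\subsection{Parameters and tools}
We write $V$ for the vertex set of~$\Gnp$ and $\Gamma(v)$ for the neighborhood of~$v$. We write $f\lesssim g$ if $f\le n^{o(1)}g$. All $o(1)$ terms are uniform over the sets and vertices under consideration, and $c,c'$ denote positive constants that depend only on~$\eps$. We ignore rounding where it is harmless. Let
\begin{gather*}
L:=\log n,\qquad\ell:=\log(1/p),\qquad m:=m_{1/p},\qquad n_r:=rm_r,\qquad k_1:=2k-k_0\in\{k,k+1\},\\
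\Lambda:=e^{\sqrt\ell},\qquad M:=\Lambda^6m,\qquad\tau:=\Lambda pM,\qquad\theta:=p^{(k_0-2)/2},\qquad\eta:=p^\kappa,\qquad\delta_0:=\sqrt{\delta\eta}.
\end{gather*}
The definition of~$k$ gives $(1-o(1))L\le k\ell\le2L$. Hence $C^k$, $\Lambda^{Ck}$ and $p^{-o(k)}$ are all $\lesssim1$, for any constant~$C$. From~\eqref{def:delta} we get
\begin{equation}\label{eq:errors}
\theta\le\eta\le n^{-1/9},\qquad\eta^2=\theta\max\{\theta,p\},\qquad\frac{\eta}{\delta_0}=\frac{\delta_0}{\delta}\le n^{-c},\qquad0.4\le\gamma\le\bigl(\tfrac13-c\bigr)(k-1).
\end{equation}
The function $\mu$ is convex, $\mu(m)=m\ell$, and $\mu(M)\lesssim m$. We often use that
\begin{equation}\label{eq:scale}
u^{k+1}\mu(x)\le\mu(ux)\le u^k\mu(x)\quad(0\le u\le1),\qquad x\mu'(x)\ge k\mu(x).
\end{equation}
The proof of the next lemma is deferred to Section~\ref{sec:deferred}.

\begin{lemma}[Parameter estimates]\label{lem:param}
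Let $\Theta_{i,j}:=\frac{M^{i-j}}{(i-j)!}p^{\binom i2-\binom j2}$ and $D_i:=\frac{i\tau^{i-1}}{(i-1)!}$.
\begin{enumerate}[label=(\roman*)]
\item We have $p^{-k/2}\le m\ll np$, and $1/(mp)\le\theta$, $1/m\le\eta^2$ and $mp^{k-1}\lesssim\theta$.
\item For $0\le j<i\le k+2$ we have $\Theta_{i,j}\lesssim p^{(i-j)(i+j-1-k_1)/2}$. In particular, $\Theta_{i,j}\lesssim\theta$ for $i\in\{k,k+1\}$ and $2\le j<i$, unless $(i,j)=(k,2)$ and $k_1=k+1$.
\item For $i\in\{k,k+1\}$ we have $p^{\binom i2}D_i\lesssim\eta^2$.
\item The minimum in~\eqref{def:chi} is attained at some $r^*\sim1/p$, and $m_{r^*}\sim m$.
\end{enumerate}
\end{lemma}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and part~(iv). In its second statement, part~(ii) shows that the term $i=k+1$ of $\mu(m)$ is negligible, so $m\sim(k!\,\ell)^{1/(k-1)}p^{-k/2}$.

Besides the inequalities of Chernoff and Harris (see~\cite{JLR}), we use three known results.
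\begin{itemize}
\item \emph{Janson's inequality}~\cite[Theorem~2.18 and the proof of Theorem~2.14]{JLR}. Let $X$ count the members of a set family that lie in a binomial random set. Let $\Delta$ be the sum, over unordered pairs of distinct intersecting members, of the probability that both do. Then $\Pr(X=0)\le e^{-\E X+\Delta}$, and $\log\E e^{-bX}\le-b\E X+b^2(\E X+2\Delta)/2$ for $b\ge0$.
\item \emph{Self-bounding functions}~\cite[Theorem~1]{BLM}. Let $f\ge0$ be a function of independent variables. Suppose that $f_u\le f$ does not depend on the $u$th variable, and that $\sum_u(f-f_u)^2\le Df$. Then $\log\E e^{bf}\le b\E f/(1-bD/2)$ for $0\le b<2/D$.
\item \emph{Finner's inequality}~\cite{Fi}. If $f_1,f_2,\ldots\ge0$ are functions of independent variables, and each variable affects at most two of them, then $\E\prod f_i\le\prod(\E f_i^2)^{1/2}$.
\end{itemize}

\subsection{Uncovered sets (exponential supermartingale)}
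Let $W,O\subseteq V$ be disjoint with $|W|\le M$. A vertex~$v$ \emph{covers} a set~$K$ if $K\subseteq\Gamma(v)$, and $K$ is \emph{uncovered} if no vertex of~$O$ covers it. A vertex of~$O$ is \emph{heavy} if it has more than $\tau$ neighbors in~$W$. For a family~$\cK$ of subsets of~$W$, let $\cK^\circ$ consist of the members that no heavy vertex covers.

\begin{lemma}\label{lem:laplace}
Let $\cK$ be a family of $i$-subsets of~$W$, where $2\le i\le k+1$. Let $Y$ count its uncovered members, and let $0<\beta\le1/D_i$. Then
\begin{enumerate}[label=(\alph*)]
\item $\E e^{\beta Y}\le\exp\bigl(\beta|\cK|(1-(1-\beta D_i)p^i)^{|O|}\bigr)$;
\item given the heavy vertices and their neighbors in~$W$, we have $\E e^{-\beta Y}\le\exp\bigl(-\beta|\cK^\circ|(1-(1+\beta D_i)p^i)^{|O|}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expose the vertices of~$O$ one at a time. Let $Y_j$ count the members that survive the first $j$ vertices, and let $R\subseteq W$ be the neighborhood of the next vertex. Let $0\le b\le\beta$.

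For~(a), the variable $X=Y_j-Y_{j+1}$ counts the survivors inside~$R$. It satisfies $\E X=p^iY_j$ and $\E X+2\Delta\le\E X\cdot i(pM+i)^{i-1}/(i-1)!\le D_i\E X$. By Janson's inequality, the conditional expectation of $e^{bY_{j+1}}$ is at most $\exp(b(1-(1-\beta D_i)p^i)Y_j)$. Iterating this bound gives~(a).

For~(b) we start from $\cK^\circ$ and expose only the non-heavy vertices, so $R$ is conditioned on $|R|\le\tau$. Let $f(R)$ be the largest number of survivors inside a subset of~$R$ with at most $\tau$ elements, and let $f_u:=f(R\setminus\{u\})$. By considering an optimal subset we see that $0\le f-f_u\le\tau^{i-1}/(i-1)!$ and $\sum_u(f-f_u)\le if$. So $\sum_u(f-f_u)^2\le D_if$. Without the conditioning we have $\E f\le p^iY_j$, and thus $\log\E e^{bf}\le b(1+\beta D_i)p^iY_j$. Since $f$ is increasing, Harris's inequality shows that the conditioning can only decrease $\E e^{bf}$. Finally $Y_j-Y_{j+1}=f(R)$, and we iterate as before.
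\end{proof}

Let $\cF$ be the family of uncovered sets of size $k$ or $k+1$. For $J\subseteq W$ we define
\[
Y(W):=\sum_{K\in\cF:\,K\subseteq W}p^{\binom{|K|}2},\qquad\lambda_W(J):=\sum_{K\in\cF:\,J\subsetneq K\subseteq W}p^{\binom{|K|}2-\binom{|J|}2}.
\]
A pair of vertices is \emph{poor} if it has fewer than $(1-1/L)p^2|O|$ common neighbors in~$O$.

\begin{lemma}\label{lem:upper-tails}
Suppose that $|O|\ge n-2m/p$.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-e^{-|W|L^2}$ we have $Y(W)\le\mu(|W|)+n^{o(1)}\eta|W|$.
\item With probability at least $1-e^{-2ML^2}$, every $J\subseteq W$ with $|J|\ge2$ that is not a poor pair satisfies $\lambda_W(J)\lesssim\theta$, and if $|J|=2$ then also $\lambda_W(J)\lesssim(\theta+p)/(mp^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), apply Lemma~\ref{lem:laplace}(a) to all $i$-subsets of~$W$, with $i\in\{k,k+1\}$ and $\beta=\eta/D_i$. We have $np^i\le3L$ and $(n-|O|)p^i\lesssim\theta$. So, except with probability $e^{-2|W|L^2}$, at most $(1+n^{o(1)}\eta)e^{-np^i}|W|^i/i!+2|W|L^2D_i/\eta$ of these sets are uncovered. Now multiply by $p^{\binom i2}$, and use Lemma~\ref{lem:param}(iii) and $\mu(|W|)\lesssim|W|$.

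For~(ii), the sets of size~$i$ contribute at most $\Theta_{i,|J|}$ to $\lambda_W(J)$. Moreover $\Theta_{i,2}e^{-np^i}\lesssim\mu(M)/(M^2p)\lesssim1/(mp)$, and $e^{np^{k_1}}\lesssim1$. By Lemma~\ref{lem:param}, only the $k$-sets containing a pair~$J$ remain to be considered, and only when $k_1=k+1$. In that case $k\ge4$. Expose the common neighborhood of~$J$ in~$O$, which has size at least $(1-o(1))np^2$ unless $J$ is poor. Apply Lemma~\ref{lem:laplace}(a) to this set in place of~$O$, and to the $(k-2)$-subsets of $W\setminus J$, with $\beta=1/(LD_{k-2})$. Except with probability $e^{-3ML^2}$, the contribution is at most
\[
\Theta_{k,2}e^{-(1-o(1))np^k}+3ML^3D_{k-2}\,p^{\binom k2-1}\lesssim\frac1{mp}+p^{k-3}\Theta_{k,2}\lesssim\frac1{mp}+\frac{\theta}{mp^2}.
\]
Here we used $\Theta_{k,2}\lesssim\Theta_{k,1}/(mp)\lesssim p^{-(k-1)/2}/(mp)$. Since $mp^2\ge1$, a union bound over~$J$ completes the proof.
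\end{proof}

\subsection{The probability that a set is free (Janson's inequality)}
We call $W$ \emph{free} if every clique in~$W$ with at least two vertices has a common neighbor outside~$W$. The classes of a clique coloring are free, and so are all subsets of free sets. In this subsection and in Section~\ref{sec:lower} we take $O=V\setminus W$. For a family~$\cK$ we write $\omega(\cK):=\sum_{K\in\cK}p^{\binom{|K|}2}e^{-np^{|K|}}$.

\begin{lemma}\label{lem:free}
Let $|W|\le M$, and let $\cK$ be a family of subsets of~$W$ of sizes $k$ and $k+1$. There is an event $\cG(W,\cK)$ of probability at least $1-e^{-ML^2}$, determined by the edges between $W$ and $V\setminus W$, on which
\[
\Pr(W\text{ is free}\mid\text{all edges not inside }W)\le\exp\bigl(-\omega(\cK^\circ)+\delta_0m\bigr).
\]
\end{lemma}
\begin{proof}
Disjoint pairs in~$W$ are poor independently, each with probability at most $e^{-np^2/(4L^2)}$. So, except with probability $e^{-3ML^2}$, there are fewer than $15ML^4/(np^2)$ disjoint poor pairs. Since $np^2\ge1/\theta$, some set~$B$ with $|B|\lesssim\theta m$ then meets all poor pairs. The members of~$\cK$ that meet~$B$ contribute at most $|B|\mu'(M)\lesssim\theta m$ to $\omega(\cK^\circ)$.

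For each $B\subseteq W$ and $i\in\{k,k+1\}$, apply Lemma~\ref{lem:laplace}(b) to the $i$-sets of~$\cK$ that avoid~$B$, with $\beta=\eta/D_i$ and deviation $3ML^2/\beta$. We have $(1-(1+\eta)p^i)^n\ge(1-O(L\eta))e^{-np^i}$ and $\omega(\cK)\lesssim m$. So, except with probability $2^{M+1}e^{-3ML^2}$, the uncovered members of~$\cK$ that avoid our set~$B$ satisfy
\[
Y:=\sum_Kp^{\binom{|K|}2}\ge\omega(\cK^\circ)-n^{o(1)}\eta m .
\]
Let $\cG(W,\cK)$ be the event that these statements and Lemma~\ref{lem:upper-tails}(ii) hold. If $W$ is free, then none of these members is a clique. Counting each pair from its smaller set, Janson's parameter satisfies $\Delta\le2^{k+1}Y\max_J\lambda_W(J)\lesssim\theta Y$, where $J$ ranges over the subsets of $W\setminus B$ with $|J|\ge2$. The lemma follows from Janson's inequality and~\eqref{eq:errors}.
\end{proof}

\section{Lower bound: proof of the first inequality in Theorem~\ref{thm:tech}}\label{sec:lower}
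In this section all sets called $S$, $S'$ or $S_0$ have at most $3L/p$ vertices. There are $n^{O(L/p)}=e^{o(\delta_0m)}$ choices for them. Let $U(S)$ be the set of vertices outside~$S$ with no neighbor in~$S$, and let $U^+(S)$ be the set of those with at most one. For $v\in S$, let $P_v(S):=\Gamma(v)\cap U(S\setminus\{v\})$ be the set of private neighbors of~$v$. The next lemma is proved in Section~\ref{sec:deferred}.

\begin{lemma}[Pseudorandom properties]\label{lem:pseudo}
Whp the following hold, where $E:=np^{|S'|}(1-p)^{|S|}$.
\begin{enumerate}[label=(P\arabic*)]
\item For all disjoint $S,S'$, the number of vertices of $U(S)$ that cover~$S'$ is $E+O(\sqrt{EL^3/p}+L^3/p)$.
\item For all $S,S'$ with $|S'|\le2$, at most $10LE+L^3/p$ vertices of $U^+(S)$ cover~$S'$.
\item For all $W$ with $|W|\le M$, the heavy vertices send at most $4|W|L/\sqrt\ell=O(k\sqrt\ell\,|W|)$ edges to~$W$.
\end{enumerate}
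\end{lemma}

Note that $L^3/p\lesssim\theta m$, so the relative error in~(P1) is at most $n^{-1/20}$ when $E\ge m/3$. We call $Q$ a \emph{universe for~$S_0$} if $Q\in\{U(S_0),U^+(S_0)\}$ and, for all distinct $v,v'\in V$,
\begin{equation}\label{eq:universe}
|Q|\le\Lambda^5m/p,\qquad|\Gamma(v)\cap Q|\le\Lambda^5m,\qquad|\Gamma(v)\cap\Gamma(v')\cap Q|\le m/\Lambda^5 .
\end{equation}
We shall also use that, for all $y>0$,
\begin{equation}\label{eq:binom}
\log\tbinom zx\le x\log(ez/x)\le x\log(z/y)+y .
\end{equation}

\subsection{Single classes: how many guests fit}
Let $W$ be the disjoint union of $A,B_1,\ldots,B_j$, where $0\le j\le k/3$. Let $\cK(A;B_1,\ldots,B_j)$ be the family of subsets of~$W$ of sizes $k$ and $k+1$ that have exactly one vertex in each~$B_i$. We call $(A;B_1,\ldots,B_j)$ a \emph{configuration} if $|A|\ge m/2$ and $|W|\le\min\{3|A|,M\}$, and if every vertex has either no neighbor in some~$B_i$ or at most $2|A|/\Lambda$ neighbors in~$A$.

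\begin{lemma}\label{lem:single}
Whp the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every configuration with $W$ free satisfies $\omega(\cK(A;B_1,\ldots,B_j))\le4|W|L$.
\item Let $Q$ be a universe for~$S_0$, let $S\supseteq S_0$ and $v\in S$, and let $P\subseteq Q$ be either $(\Gamma(v)\cap Q)\setminus S$ or $P_v(S)$. Let $A\subseteq P$ and $B\subseteq Q\setminus(\Gamma(v)\cup S)$ have sizes $a\ge m/2$ and $b\le m$. If $A\cup B$ is free, then
\begin{equation}\label{eq:guest}
(1-o(1))\,b\mu'(a)\le\log\tbinom{|P|}a+\log\tbinom{|Q|}b+2\delta_0m .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $n^{2w}$ tuples $(A;B_1,\ldots,B_j)$ with $|W|=w$. So whp $\cG(W,\cK)$ holds for all of them with $w\le M$, where $\cK=\cK(A;B_1,\ldots,B_j)$.

In a configuration, a vertex with no neighbor in some $B_i$ covers no member of~$\cK$. Any other vertex~$u$ covers at most a fraction $(|\Gamma(u)\cap A|/|A|)^{k-j}$ of the members of each size. By~(P3), the heavy vertices together cover at most a fraction $(2/\Lambda)^{k-j-1}\cdot O(k\sqrt\ell)$. This is $o(1)$ because $k-j-1\ge k/3$. So $\omega(\cK^\circ)\ge(1-o(1))\omega(\cK)$, and~(i) follows from Lemma~\ref{lem:free} by a union bound.

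In~(ii), the pair $(A;B)$ is a configuration by~\eqref{eq:universe}, and $\omega(\cK)=(1-o(1))b\mu'(a)$. Fix $S_0,S,v$, the types of $Q$ and $P$, and $a,b$. Exposing the edges at~$S$ determines $P$ and~$Q$, and reveals no edge inside $A\cup B$. By Lemma~\ref{lem:free}, we expect at most $e^{-\delta_0m}$ pairs $(A;B)$ such that $\cG(W,\cK)$ holds, $W$ is free, and $\omega(\cK^\circ)$ exceeds the right-hand side of~\eqref{eq:guest}. A union bound over the fixed data completes the proof.
\end{proof}

\subsection{Many classes: a first moment bound}
We call a set~$W$ \emph{spread} if $|W|\le\Lambda m$ and every degree $x=|\Gamma(v)\cap W|$ with $v\in V$ satisfies $\mu(x)\le0.4\ell x$.

\begin{lemma}\label{lem:many}
Whp the following holds. Let $Q$ be a universe for~$S_0$, let $S\supseteq S_0$, and let $0.1/p\le r\le2L/p$. If $W_1,\ldots,W_r\subseteq Q\setminus S$ are disjoint, free and spread, with union~$U'$, then
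\[
|U'|\le n_r+\tfrac13\,|U'\,\triangle\,U(S)|+o(\delta m/p).
\]
\end{lemma}
\begin{proof}
Fix $S_0,S,r$ and the type of~$Q$, and expose the edges at~$S$. Write $U:=U(S)$ and $x_{vj}:=|\Gamma(v)\cap W_j|$. In what follows we use~\eqref{eq:universe} and~(P3) only for vertices of~$S$, so these conditions depend only on the exposed edges.

Call $(v,j)$ \emph{large} if $v\in S$ and $x_{vj}>m/\Lambda$. Let $D^+$ be the union of the sets $\Gamma(v)\cap W_j$ over all large pairs. Let $D^-:=U'\setminus(U\cup D^+)$ and $R:=U\setminus U'$. By the codegree bound in~\eqref{eq:universe} and $|W_j|\le\Lambda m$, each~$j$ lies in at most $3\Lambda^2$ large pairs. The same bound then gives $\sum_{\text{large}}x_{vj}\le(1+o(1))|D^+|$. For the other pairs with $v\in S$ we have $\mu(x_{vj})\le\Lambda^{1-k}\ell x_{vj}$, and we apply~(P3) to $W_j\setminus U$. Together this gives
\begin{equation}\label{eq:Sterm}
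\sum_{v\in S}\ \sum_{j:\,x_{vj}>\tau}\mu(x_{vj})\le\Sigma:=0.4\ell|D^+|+o(\ell)\bigl(|D^+|+|D^-|\bigr).
\end{equation}
At most $2\Lambda|D^+|/m$ vertices occur in large pairs, and they have at most $2\Lambda^6|D^+|$ neighbors in~$Q$. Hence, given $|R|$, $|D^-|$ and $|D^+|$, the number of possible sets~$U'$ is at most
\begin{equation}\label{eq:choices}
\Psi:=\tbinom{|Q|}{|R|}\tbinom{|Q|}{|D^-|}\,2^{|S|}(2e\Lambda^6)^{|D^+|}.
\end{equation}

Now fix $W_1,\ldots,W_r$. Given all edges not inside one of these sets, they are free independently. Apply Lemma~\ref{lem:free} to the family of all $k$-subsets and $(k+1)$-subsets of each~$W_j$; whp the corresponding events~$\cG$ hold for all sets of size at most~$M$. A heavy vertex~$v$ reduces $\omega$ by at most $\mu(x_{vj})$. By convexity and~\eqref{eq:Sterm}, the probability that all $W_j$ are free and spread, and that the events~$\cG$ hold, is at most
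\[
\exp\bigl(-r\mu(|U'|/r)+\Sigma+2r\delta_0m\bigr)\cdot\E\prod_j\prod_{v\notin S\cup W_j}f_{vj}.
\]
Here $f_{vj}:=e^{\mu(x_{vj})}$ if $x_{vj}>\tau$ and $\mu(x_{vj})\le0.4\ell x_{vj}$, and $f_{vj}:=1$ otherwise. We have $\Pr(x_{vj}=x)\le(e\Lambda mp/x)^x$. The factor $e^{2\mu(x)/x}$ is at most~$e$ for $x\le mp^{1/10}$, and it is at most $p^{-0.8}$ for all relevant~$x$. So $\E f_{vj}^2\le1+\sum_{x>\tau}2^{-x}$. Every edge affects at most two of the $f_{vj}$, so Finner's inequality bounds the expectation of the product by~$2$.

Each $U'$ has $r^{|U'|}$ partitions. A union bound therefore shows that whp all tuples as in the lemma satisfy
\[
F(|U'|):=r\mu(|U'|/r)-|U'|\log r\le\log\Psi+\Sigma+3r\delta_0m .
\]
By~\eqref{eq:binom} with $y=\delta m/p$, and since $\gamma\ge0.4$, the right-hand side is at most $(\gamma+o(1))\ell\,|U'\triangle U|+O(\delta m/p)$. The function~$F$ is convex, with $F(n_r)=0$ and $F'(n_r)\ge(k-1)\log r\ge(1-o(1))(k-1)\ell$. The lemma now follows from the bound $\gamma\le(1/3-c)(k-1)$.
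\end{proof}

\subsection{Combinatorial part: guests versus displaced vertices}
Assume the conclusions of Lemmas~\ref{lem:pseudo}--\ref{lem:many}. Suppose for a contradiction that there is a clique coloring with $t:=\lfloor\chi^*-\delta/p\rfloor\le2L/p$ classes, some of which may be empty. By Lemma~\ref{lem:param}(iv) we have
\begin{equation}\label{eq:t}
n(1-p)^t\ge n_{r^*}(1-p)^{r^*}\ge m/(3p).
\end{equation}
For every integer $j\ge2$, definition~\eqref{def:chi} gives $n(1-p)^{t-j}\ge(1+\delta)n_j$, and hence
\begin{equation}\label{eq:phi}
\phi(j):=n(1-p)^{t-j}-n_j\ge\delta m/(6p).
\end{equation}
We shall assign to some classes a vertex called their \emph{leader}. A \emph{guest} is a vertex of such a class that is not adjacent to the leader.

\medskip\noindent\textbf{Step 1: leaders for the large classes.}
Let $b_1:=m/L^4$ if $\Lambda\ge L^6$, and $b_1:=\delta m/L^4$ otherwise. Suppose that $q$ classes already have distinct leaders, which form the set~$S_0$, and that each of them has at most $b_1$ guests. We claim that we can extend this by one class as long as $X_q:=np(1-p)^q/m>\Lambda^4$.

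By~\eqref{eq:t} we have $t-q\le\log(3X_q)/p$. The $q$ classes contain at most $tb_1\le m/p$ vertices of $U(S_0)$. So by~(P1), some other class meets $U(S_0)$ in a set $T_0$ with $|T_0|\ge X_qm/(2\log(3X_q))$. As long as some new vertex $v_{j}$ has at least $|T_{j-1}|/\Lambda$ neighbors in $T_{j-1}$, put $T_{j}:=T_{j-1}\cap\Gamma(v_{j})$. Note that $v_j\notin S_0$. If $|T_{j-1}|\ge\Lambda m$, then $|T_j|\ge m$, and~(P1) gives $\Lambda^{-j}|T_0|\le|T_j|\le2p^{j-1}X_qm$. Therefore
\[
\Lambda^{j-1}\le(\Lambda p)^{-(j-1)}\le4\Lambda\log(3X_q)\qquad\text{and}\qquad|T_j|\ge\frac{X_qm}{8\Lambda^2\log^2(3X_q)}\ge\Lambda m .
\]
So the process stops at some $j=O(\log L)$, with $|T_j|\ge\Lambda m$. If $\Lambda\ge L^6$, then even $j\le1$. A random subset of~$T_j$ yields a set $A\subseteq T_j$ of size $a=\Lambda m$ in which every vertex other than $v_1,\ldots,v_j$ has at most $2a/\Lambda$ neighbors.

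Suppose that each $v_i$ has more than $b_1$ non-neighbors in our class (this is vacuous if $j=0$). Then we can choose disjoint sets $B_i$ of $b_1/j$ such non-neighbors. This gives a configuration with $W$ free and
\[
\omega(\cK(A;B_1,\ldots,B_j))\ge\tfrac12\bigl(b_1/(ja)\bigr)^j\mu(a)\ge\tfrac12\bigl(b_1/(ja)\bigr)^j\Lambda^{k-1}a\gg aL .
\]
The last step is immediate when $\Lambda\ge L^6$ and $j\le1$. When $\Lambda<L^6$ we have $\ell=O(\log^2L)$, so that $j\le k/3$, $(b_1/(ja))^j\ge e^{-O(\log^3L)}$ and $\Lambda^{k-1}\ge e^{cL/\log L}$. This contradicts Lemma~\ref{lem:single}(i). So some $v_i$ can serve as the leader, which proves the claim.

We stop as soon as $X_q\le\Lambda^4$. Let $Q:=U^+(S_0)$ if $\Lambda\ge L^6$, and $Q:=U(S_0)$ otherwise. By (P1) and~(P2), $Q$ is a universe for~$S_0$.

\medskip\noindent\textbf{Step 2: the other classes.}
Let $b_0:=m/(k\ell^{1/4})\ge b_1$. For each remaining class~$W$, if some vertex $v$ satisfies $|(W\cap Q)\setminus\Gamma(v)|\le b_0$, then we make one such~$v$ its leader. We claim that $W\cap Q$ is spread if there is no such vertex.

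Let $v$ have $x$ neighbors in $W\cap Q$. If $x<m/2$, then $\mu(x)\le\ell x/4$. Otherwise we apply~\eqref{eq:guest} with $S=S_0\cup\{v\}$, $a=\min\{x,m\}$ and $b=b_0$. This gives
\[
(1-o(1))\mu'(a)\le O(m\sqrt\ell)/b_0+\log(e|Q|/b_0)\le\ell+o(k\ell).
\]
Hence $\mu(a)/a\le(1/3+o(1))\ell$, which forces $a=x$ and $\mu(x)\le0.4\ell x$. In particular all these degrees are at most~$m$. A subset $A\subseteq W\cap Q$ of size $\Lambda m$ would thus be a configuration with $j=0$. This would contradict Lemma~\ref{lem:single}(i), because $\mu(\Lambda m)\gg\Lambda mL$. The claim follows.

\medskip\noindent\textbf{Step 3: the basic inequality.}
Let $s$ be the number of classes with a leader, and let $r:=\max\{t-s,\lceil0.1/p\rceil\}$. Let $S$ be a set of exactly $s$ vertices that contains all leaders. If some leaders coincide, then $S$ is padded with arbitrary \emph{dummy} vertices. Put $U:=U(S)$. A vertex of $Q\setminus(U\cup S)$ is \emph{displaced} if it is a guest or its class has no leader. Let $d$ be the number of displaced vertices, and let $g$ be the number of guests in $Q\setminus S$. Finally, let
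\[
\Phi:=n(1-p)^s-n_r,\qquad X:=np(1-p)^{s-1}/m\ge1/3 .
\]
If $r=t-s$, then $\Phi=\phi(r)$. Otherwise $\Phi\ge m/(5p)$ by~\eqref{eq:t}. In both cases $\Phi\ge\delta m/(6p)$.

Apply Lemma~\ref{lem:many} to the intersections of the leaderless classes with $Q\setminus S$, adding empty sets if necessary. Write $g':=|U\setminus U'|$ and $d':=|U'\setminus U|$. The vertices of $U\setminus U'$ are guests, so $g'\le g$ and $d=d'+g-g'$. By~(P1) and $1/m\le\eta^2$ we have $|U|=n(1-p)^s+o(\delta m/p)$. The lemma therefore gives
\begin{equation}\label{eq:basic}
(1-o(1))\Phi\le\tfrac43g'-\tfrac23d'\le\tfrac43g-\tfrac23d .
\end{equation}
It remains to show that $g\le d/2+o(\Phi)$. We distinguish two cases according to $\xi:=1-X$.

\medskip\noindent\textbf{Step 4: the case $\xi\le\ell^{-1/16}/k$.}
By~(P1), every $v\in S$ has at least $(1-o(1/k))m$ private neighbors. If $\Lambda<L^6$, then the classes from Step~1 have only $tb_1=o(\Phi)$ guests in total, and we disregard those of them that do not share their leader. For all other leaders and all dummy vertices~$v$, except leaders in $S_0$ when $\Lambda<L^6$, we have $P_v(S)\subseteq Q$.

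The private neighbors of a dummy vertex are all displaced, so there are $O(d/m)$ dummy vertices. Hence $O(d/m)$ classes share their leader with another class, and they have $O(b_0d/m)=o(d)$ guests in~$Q$.

Now consider a class $W_i$ that does not share its leader~$v$. Let $g_i\le b_0$ be the number of its guests in $Q\setminus S$, and put $P:=P_v(S)$ and $d_i:=|P\setminus W_i|$. The vertices of $P\setminus W_i$ are displaced, and these sets are disjoint for different classes, so $\sum_id_i\le d$. If $d_i\ge\ell^{-1/16}m/k$, then $g_i\le b_0=o(d_i)$. Otherwise $A:=P\cap W_i$ has size $a\ge(1-o(1/k))m$, so $\mu'(a)\ge(1-o(1))k\ell$. We apply~\eqref{eq:guest}, and then~\eqref{eq:binom} with $y=\delta m/\Lambda$. As $\binom{|P|}a=\binom{|P|}{d_i}$, this gives
\[
(1-o(1))k\ell g_i\le(\gamma+o(1))\ell d_i+(\gamma+1+o(1))\ell g_i+3y .
\]
Since $\gamma\le(1/3-c)(k-1)$, we get $g_i\le(1/2-c')d_i+O(y/L)$. Summing over at most $2L/p$ classes gives $g\le d/2+o(\Phi)$.

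\medskip\noindent\textbf{Step 5: the case $\xi>\ell^{-1/16}/k$.}
Here there are too many leaders, which makes $\Phi$ large:
\begin{equation}\label{eq:slack}
\Phi=\Omega(\xi m+\xi^2m/p).
\end{equation}
This is clear if $r\ne t-s$. Otherwise, for every integer $0\le i\le\xi/(4p)$ we have
\[
\phi(r+i)-\phi(r+i+1)\ge m_{r+i+1}-Xm(1-p)^{-i}\ge\xi m/3 .
\]
Here we used that $m_j\ge(1-O(1/(k\ell)))m$ for $j\ge0.1/p$, by~\eqref{eq:scale}. Summing over~$i$ and using~\eqref{eq:phi} gives~\eqref{eq:slack}. In particular, the classes from Step~1 have at most $tb_1=o(\Phi)$ guests.

For each class that received its leader in Step~2, count the neighbors of the leader in the intersection of the class with~$Q$. Let $a_1\le a_2\le\cdots$ be these numbers. A class with $a_h=a\ge m$ has fewer than $b_0(m/a)^{k-2}$ guests in $Q\setminus S$. To see this, apply~\eqref{eq:guest} with $S_0$ plus the leader in the role of~$S$, and with $b=\lceil b_0(m/a)^{k-2}\rceil$. We have $\log(e|Q|/b)\le\ell+O(k\sqrt\ell)\le0.4\mu'(a)$, so~\eqref{eq:guest} would give $b\mu'(a)=O(a\sqrt\ell)$. But $b\mu'(a)\ge b_0k\ell a/m=a\ell^{3/4}$.

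Next we show that $a_h$ grows quickly. We can remove $h$ vertices from $S\setminus S_0$ so that the remaining set~$S'$ still contains the leaders of all classes other than those of $a_1,\ldots,a_h$. Every vertex of $U(S')\setminus(U\cup S)$ is displaced or is counted by one of $a_1,\ldots,a_h$. Removing the $h$ vertices one at a time and using~(P1), we get
\[
ha_h+d+h\ge|U(S')\setminus U|\ge(1-n^{-1/20})Xm\sum_{i<h}(1-p)^{-i}\ge(1-n^{-1/20})Xmhe^{z/2},\qquad z:=(h-1)p .
\]
Since $1/3\le X=1-\xi$, we have $(1-2n^{-1/20})X\ge e^{-3\xi}$. So if $z\ge z_0:=24\xi+3\sqrt{dp/m}$, then $a_h/m\ge e^{3z/8}-z/9\ge e^{z/4}$. Hence the number of guests of these classes in $Q\setminus S$ is at most
\[
b_0\Bigl(\frac{z_0}p+1+\sum_{i\ge0}e^{-(k-2)ip/4}\Bigr)=b_0\cdot O\Bigl(1+\frac{\xi+\sqrt{dp/m}+1/k}p\Bigr)=o\bigl(\xi m+\xi^2m/p+d\bigr).
\]
In the last step we used $b_0\le\ell^{-3/16}\xi m$, $1/k\le\ell^{1/16}\xi$ and $\xi\sqrt{dp/m}\le\xi^2+dp/m$. By~\eqref{eq:slack} we again have $g\le d/2+o(\Phi)$.

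In both cases we contradict~\eqref{eq:basic}. So whp $\chi_c(\Gnp)>\chi^*-\delta/p$. \qed

\section{Upper bounds: completing the proof of Theorem~\ref{thm:tech}}\label{sec:upper}
\subsection{Coloring with neighborhoods}\label{sec:first}
Let $r:=r^*$ and $s:=t^*-r$. Then $s\ge0$ because $m\ll np$, and $n(1-p)^s\le(1+2\delta)n_r$. For $i=1,\ldots,s$ in turn, choose a vertex $v_i\in U(\{v_1,\ldots,v_{i-1}\})$ and give color~$i$ to its neighbors in that set. If the set becomes empty, we stop early. None of these classes contains a maximal clique. The set~$S$ of chosen vertices is independent and has no edges to $U(S)$, so it can be added to any class inside~$U(S)$. It thus suffices to color~$U(S)$.

Whp $|U(S)|\le N:=\lfloor(1+3\delta)n_r\rfloor\sim m/p$. Extend $U(S)$ to a set $U\subseteq V\setminus S$ of size~$N$, and let $O:=V\setminus(S\cup U)$. So far only edges at~$S$ have been exposed.

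Whp $U$ contains no uncovered clique of size between $2$ and $k-1$. Indeed, Lemma~\ref{lem:param}(ii) gives
\begin{equation}\label{eq:cliques}
\frac{N^i}{i!}p^{\binom i2}\le p^{-i}\Theta_{i,0}\lesssim p^{-i(k+4-i)/2}\qquad(i\le k).
\end{equation}
For $i=k-1-h$ with $h\ge0$ this is $\lesssim n^{(5+h)/2}$, because $p^{-(k-1)}\le n$. A given $i$-set is uncovered with probability at most $e^{-|O|p^i}\le n^{-(3-o(1))(1+h)}$, and the sum over~$h$ of the products is $o(1)$.

We now expose the edges between $U$ and~$O$. Whp $U$ contains no poor pair, and both conclusions of Lemma~\ref{lem:upper-tails} hold for all $W\subseteq U$ with $|W|\le M$. We condition on such an outcome. Call $W\subseteq U$ \emph{good} if it contains no clique from~$\cF$ and no clique of size $k+2$. By the previous paragraph, whp no good set contains a maximal clique with at least two vertices.

Let $w:=\lfloor(1-\delta_0)m_r\rfloor$, and split $U$ into a set $U_0$ of size $rw$ and a set $Z_0$ of size at most $4\delta n_r$.

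\subsection{Balanced colorings (second moment method)}
\begin{lemma}\label{lem:second}
Let $\cA$ be the event that $U_0$ has a partition into $r$ good sets of size~$w$. Then $-\log\Pr(\cA)\lesssim\eta^2N$.
\end{lemma}

In the proof we replace $\cF$ by its inclusion-minimal members. This does not change which sets are good, and it can only decrease $Y$ and~$\lambda$. Let $B_K$ be the event that $K$ is a clique. Write $K\sim K'$ if $K\neq K'$ and $|K\cap K'|\ge2$. Let $\Delta(W)$ be the sum of $\Pr(B_K\cap B_{K'})$ over unordered pairs $K\sim K'$ in~$\cF$ inside~$W$. We need a lower bound that matches Janson's inequality to second order. Its proof follows the method of Boppana and Spencer~\cite{BS}. Expansions of every order are given in~\cite{MNPS}, but we need a version that is uniform in~$k$.

\begin{lemma}\label{lem:reverse}
If $W\subseteq U$ has size~$w$, then $\Pr(W\text{ is good})\ge\exp(-Y(W)+\Delta(W)-n^{o(1)}\eta^2m)$.
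\end{lemma}
\begin{proof}
The expected number of $(k+2)$-cliques in~$W$ is at most $M\Theta_{k+2,1}\lesssim\eta^2m$. By Harris's inequality we may therefore ignore them. All sets below are members of~$\cF$ inside~$W$.

For every $K$ we have $\sum_{K'\sim K}\Pr(B_{K'})\lesssim p\theta$, by Lemma~\ref{lem:upper-tails}(ii). For $K\sim K'$, consider the sum of $\Pr(B_{K''}\mid B_K\cap B_{K'})$ over all $K''\notin\{K,K'\}$ with $K''\sim K$ or $K''\sim K'$. The sets $K''\not\subseteq K\cup K'$ contribute at most $4^{k+1}\max\lambda_W\lesssim\theta$. Any other $K''$ lies in neither $K$ nor~$K'$, so it contains a pair that lies in neither. Such sets contribute at most $4^{k+1}p$. So the sum is always at most some $\alpha\lesssim\theta+p$.

Order the sets, and fix~$K$. Let $\mathcal N$ consist of the earlier sets $K'\sim K$. Let $D$ be the event that no set of~$\mathcal N$ is a clique, and let $E$ be the event that no other earlier set is a clique. Write $\Pr_K:=\Pr(\cdot\mid B_K)$, which is a product measure, and $\pi_K:=\sum_{K'\in\mathcal N}\Pr_K(B_{K'})\lesssim\theta$. Since $B_K$ is independent of~$E$,
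\[
\Pr(B_K\mid D\cap E)=\Pr(B_K)\,\Pr_K(D\mid E)/\Pr(D\mid E).
\]
By Harris's inequality, $\Pr(D\mid E)\ge\Pr(D)\ge1-n^{o(1)}p\theta$.

For $K'\in\mathcal N$ write $E=E_1\cap E_2$, where $E_1$ concerns the sets $K''\sim K'$ and $E_2$ the others. Then $B_{K'}$ is independent of~$E_2$, and Harris's inequality gives
\[
\Pr_K(B_{K'}\mid E)\ge\Pr_K(B_{K'}\cap E_1\mid E_2)\ge\Pr_K(B_{K'})\,\Pr_K(E_1\mid B_{K'})\ge(1-\alpha)\Pr_K(B_{K'}).
\]
It also gives $\Pr_K(B_{K'}\cap B_{K''}\mid E)\le\Pr_K(B_{K'}\cap B_{K''})$. So Bonferroni's inequality yields $\Pr_K(D\mid E)\le1-\pi_K+2\alpha\pi_K$. Altogether,
\[
\Pr(B_K\mid D\cap E)\le\Pr(B_K)\bigl(1-\pi_K+n^{o(1)}\eta^2\bigr).
\]
We now multiply the complementary probabilities over all~$K$. The lemma follows from $\Pr(B_K)\le p^k\le\eta^2$, $\sum_K\Pr(B_K)\pi_K=\Delta(W)$ and $Y(W)\lesssim m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
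Let $\Omega$ be the set of ordered partitions $\sigma=(W_1,\ldots,W_r)$ of~$U_0$ into sets of size~$w$. Note that $|\Omega|\ge r^{rw}n^{-r}$. Define
\[
\Xi:=\sum_{\sigma\in\Omega}\ \prod_{a=1}^re^{Y(W_a)-\Delta(W_a)}\,\mathbf 1\{W_a\text{ is good}\}.
\]
Lemma~\ref{lem:reverse} gives $\E\Xi\ge|\Omega|\exp(-n^{o(1)}\eta^2N)$. For two partitions $\sigma,\sigma'$ we call the sets $C=W_a\cap W'_b$ \emph{cells}. Let $\Delta'(C)$ be the sum of $\Pr(B_K\cap B_{K'})$ over all $K\sim K'$ in~$\cF$ with $K\subseteq W_a$ and $K'\subseteq W'_b$. Applying Janson's inequality to the sets that lie in a class of $\sigma$ or~$\sigma'$, we get
\begin{equation}\label{eq:secondmoment}
\E\Xi^2\le\sum_{\sigma,\sigma'}\exp\Bigl(\sum_C\bigl(Y(C)+\Delta'(C)\bigr)\Bigr).
\end{equation}

Let $C$ be a cell of size~$x$. Each $K$ counted in $\Delta'(C)$ contains a pair from~$C$, and the sum over $K'$ contributes a factor $\lesssim\theta$. So Lemma~\ref{lem:upper-tails} gives
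\[
\Delta'(C)\lesssim\theta\min\Bigl\{m,\ x^2p\cdot\frac{\theta+p}{mp^2}\Bigr\}\lesssim\min\Bigl\{\theta m,\ \frac{\eta^2x^2}{mp}\Bigr\}\le x\eta\sqrt{\theta/p}\le x\sqrt\eta .
\]
If $x\le\tau$, then $\Delta'(C)\lesssim\eta^2x$, and $Y(C)\lesssim\eta^2x$ by Lemma~\ref{lem:param}(iii). These cells contribute $\lesssim\eta^2N$ in total. If $x>\tau$, then $Y(C)+\Delta'(C)\le\varphi(x)$, where $\varphi(x):=\mu(x)+x$ for $x<w/2$, and $\varphi(x):=\mu(x)+\delta_0x$ for $x\ge w/2$. We claim that
\begin{equation}\label{eq:overlap}
\tbinom wxr^{-x}e^{\varphi(x)}\le n^{-4}\qquad\text{for all }\tau<x\le w .
\end{equation}
Write $u:=x/w\ge\Lambda^6/r$. By~\eqref{eq:scale}, $\mu(x)\le u^kw(1-\delta_0)\log r$. So the logarithm of the left-hand side is at most
\[
x\bigl[\log(e/u)-(1-u^{k-1})\log r+1\bigr].
\]
If $u\le r^{-1/4}$, then $u^{k-1}\log r\le1$, and the bracket is at most $3-\log(ur)\le-1$. If $r^{-1/4}<u\le1-1/(2k)$, then $1-u^{k-1}\ge1-e^{-1/3}>0.28$, and again the bracket is at most~$-1$.

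Finally, let $v:=1-u\le1/(2k)$. Then $u^k\ge1/2$ and $u-u^k\ge(k-1)v/2$. By~\eqref{eq:binom} we have $\log\binom wx\le w(v\log(1/\delta_0)+\delta_0)$, and $\log(1/\delta_0)\le k\ell/4\le\frac{k-1}2\log r$. So the logarithm is at most $w\delta_0(2-u^k\log r)\le-\delta_0w$. This proves~\eqref{eq:overlap}.

Now fix $\sigma$, and let $\sigma'$ be a uniformly random map from $U_0$ to $\{1,\ldots,r\}$. The probability that some given cells have given sizes $x_1,x_2,\ldots$ is at most $\prod_i\binom w{x_i}r^{-x_i}$. Summing over the possible cells of size greater than~$\tau$, we obtain from~\eqref{eq:secondmoment} and~\eqref{eq:overlap} that
\[
\E\Xi^2\le|\Omega|\,r^{rw}(1+wn^{-4})^{r^2}\exp(n^{o(1)}\eta^2N).
\]
Since $\Pr(\cA)\ge(\E\Xi)^2/\E\Xi^2$ and $rL\lesssim\eta^2N$, the lemma follows.
\end{proof}

\subsection{Coloring almost all vertices (coupling)}
We use Marton's coupling~\cite{Ma}. Order $U$ so that $Z_0$ comes first. For $u\in U_0$ let $\zeta_u$ record the edges from~$u$ to earlier vertices of~$U_0$. We generate, vertex by vertex, both $(\zeta_u)$ and a sequence $(\zeta'_u)$ whose law is that of $(\zeta_u)$ conditioned on~$\cA$. At each step we couple $\zeta_u$ and $\zeta'_u$ optimally, given the past. The edges from $u$ to~$Z_0$ are generated independently at the same step.

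Let $Z_1:=\{u:\zeta_u\ne\zeta'_u\}$. Pinsker's inequality, the Cauchy--Schwarz inequality and the chain rule for relative entropy give
\[
\E|Z_1|\le\sqrt{N\log(1/\Pr(\cA))/2}\lesssim\eta N .
\]
The two graphs agree on $U_0\setminus Z_1$, so this set is a union of $r$ good sets. Together with Section~\ref{sec:first}, we have used $t^*$ colors. The set $Z:=Z_0\cup Z_1$ of remaining vertices whp satisfies
\[
|Z|\le z:=6\delta m/p .
\]
Moreover, whether $u\in Z$ is decided at step~$u$, and the edges exposed at each step are independent of all earlier steps. By passing to subsequences we may treat $k\ge40$ and $k<40$ separately.

\subsection{The remaining vertices for $k\ge40$: one extra color}
Here $\delta=p^9$. Let $j:=\lfloor k/4\rfloor$, so that $zp^j\ge p^{8-k/4}\ge p^{-k/20}\ge L^6$. The following lemma is proved in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:count}
Whp every set of at most $z$ vertices contains at most $H:=e^k(2z)^jp^{\binom j2}/j!$ cliques of size~$j$.
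\end{lemma}

Consider the first $H$ cliques of size~$j$ that appear in~$Z$ during the exposure. When one of them appears, all edges at later vertices are still unexposed. By~\eqref{eq:cliques}, the expected number of $k$-cliques that extend one of them by later vertices of~$U$ is at most
\[
H\,\frac{N^{k-j}}{(k-j)!}\,p^{\binom k2-\binom j2}\lesssim\Bigl(\frac zN\Bigr)^j\frac{N^k}{k!}p^{\binom k2}\lesssim p^{9j-2k}\le p^{(k-27)/4}\le n^{-1/14}.
\]
So whp $Z$ contains no $k$-clique. Then $Z$ is good, and whp $\chi_c(\Gnp)\le t^*+1$.

\subsection{The remaining vertices for $k<40$: boundedly many extra colors}
We split $Z$ into $O(1+\delta p^{-1-\eps})$ sets of size at most $mp^\eps$. The next lemma then completes the proof of Theorem~\ref{thm:tech}.

\begin{lemma}\label{lem:small}
If $k<40$, then whp every $W\subseteq U$ with $|W|\le mp^\eps$ is a union of $O(1)$ good sets.
\end{lemma}
\begin{proof}
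Note that $p\le n^{-1/40}$. Let $\cH$ consist of all uncovered $k$-subsets and all $(k+1)$-subsets of~$U$. A set with no clique from~$\cH$ is good. Fix a small constant $\beta=\beta(\eps)>0$, and call a graph \emph{thin} if its maximum degree is at most~$n^\beta$.

Let $F$ be a thin graph on~$W$, and write $y:=|W|$. For $K\in\cH$ inside~$W$, let $K\setminus F$ denote the set of pairs in~$K$ that are not edges of~$F$. We claim that
\begin{equation}\label{eq:thin}
\Sigma:=\sum_{K:\,K\setminus F\ne\emptyset}p^{|K\setminus F|}\le n^{-2\beta}(y+e(F)).
\end{equation}
The sets that contain no edge of~$F$ contribute $\lesssim\mu(y)+\eta y\lesssim(p^\eps+\eta)y$, by Lemma~\ref{lem:upper-tails}(i). The $k$-sets that contain exactly one edge contribute $\lesssim\theta e(F)$, by Lemma~\ref{lem:upper-tails}(ii). Any other set has some size~$i$ and induces $i-j+1$ components of~$F$, where $2\le j\le i$ and $(i,j)\ne(k,2)$. There are $O(y^{i-j+1}n^{40\beta})$ such sets, and each contains at most $\binom j2$ edges of~$F$. They contribute $\lesssim yn^{40\beta}\Theta_{i,j}\lesssim yn^{40\beta}\theta$ if $j<i$, and $O(yn^{40\beta}p)$ if $j=i$. This proves~\eqref{eq:thin}.

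Let $h:=\lceil2/\beta\rceil(y+e(F))$. The probability that $W$ contains $h$ cliques $K\in\cH$ whose sets $K\setminus F$ are nonempty and pairwise disjoint is at most $\Sigma^h/h!\le n^{-4(y+e(F))}$. By a union bound, whp this happens for no $W$ and~$F$. We assume this from now on.

Start with the empty graph~$F$ on~$W$, and repeat the following round $\binom{k+1}2$ times. Choose a maximal family of cliques $K\in\cH$ in the current vertex set whose sets $K\setminus F$ are nonempty and pairwise disjoint. Add their edges to~$F$, and then delete all vertices of degree greater than~$n^\beta$. Throughout we have $e(F)=O(y)$. So the final vertex set $W^*$ satisfies $|W\setminus W^*|=O(yn^{-\beta})$. By maximality, in every round each clique that is not yet contained in~$F$ gains an edge. So the union of the cliques from~$\cH$ inside~$W^*$ is a thin graph.

Now run the same procedure on any $W'\subseteq W^*$. All graphs that occur are thin, so no vertex is deleted. Hence the union of the cliques from~$\cH$ inside~$W'$ has $O(|W'|)$ edges, and thus has a vertex of degree~$O(1)$. By induction on~$|W'|$, we can color $W'$ with $O(1)$ colors so that none of these cliques is monochromatic: we color that vertex last, differently from its neighbors in the union. In particular, $W^*$ is a union of $O(1)$ good sets. We repeat the argument with $W\setminus W^*$, and after $O(1/\beta)$ repetitions no vertex is left.
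\end{proof}

\section{Deferred standard proofs}\label{sec:deferred}
\begin{proof}[Proof of Lemma~\ref{lem:param}]
One of the two terms of $\mu(m)$ is at least $m\ell/2\ge m$, which gives $m\ge p^{-k/2}$. The term $i=k_1$ is at most $m\ell$, and $np^{k_1}=o(L)=o(k\ell)$. This gives $m\le(k+1)p^{-k_1/2-o(1)}$. These two bounds imply~(i), except for $m\ll np$.

If $np^k\ge1$, then $m\lesssim\theta p^{1-k}\le\theta np$. If $np^k<1$, then the term $i=k$ gives $m=O(k\sqrt\ell\,p^{-k/2})$. This is $o(np)$ for $k=3$ by our assumption on~$p$. It is $o(np)$ for $k\ge4$ because $np>3Lp^{2-k}$ and $k\sqrt\ell=o(L)$.

For $h\le k+2$ we have $M^h/h!\le e^k(M/k)^h\lesssim p^{-hk_1/2}$, which gives the first claim of~(ii). The exponent there is concave in~$j$. So the second claim follows by checking the smallest and largest admissible~$j$. For~(iii), note that
\[
p^{\binom i2}D_i=i(\Lambda p)^{i-1}\Theta_{i,1}\lesssim p^{(i-1)(i+2-k_1)/2}\le p^{k_0/2}\le\eta^2 .
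\]

For~(iv), the scaling~\eqref{eq:scale} gives $1\le(m_{r'}/m_r)^{k-1}\le\log r'/\log r$ whenever $r'\ge r$. Hence
\[
\frac1{r+1}\le\log\frac{n_{r+1}}{n_r}\le\frac1r\Bigl(1+\frac1{\log r}\Bigr).
\]
The expression in~\eqref{def:chi} has increments $1-\log(n_{r+1}/n_r)/\log\frac1{1-p}$. These are negative for $r\le(1-o(1))/p$ and positive for $r\ge(1+o(1))/p$. So $r^*\sim1/p$, and then $m_{r^*}\sim m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pseudo}]
The count in~(P1) is binomial with mean $E+O(L/p)$. The count in~(P2) is dominated by a binomial variable with mean at most $5LE$. By Chernoff's bound, each statement fails with probability $e^{-\Omega(L^3/p)}$, and there are $n^{O(L/p)}$ choices of $S,S'$.

For~(P3), let $T$ be the number of edges from the heavy vertices to~$W$. A vertex has exactly $x>\tau$ neighbors in~$W$ with probability at most $(eMp/x)^x\le(e/\Lambda)^x$. Hence $\E\Lambda^{T/2}\le(1+\sum_{x>\tau}(e/\sqrt\Lambda)^x)^n\le2$. By Markov's inequality, (P3) fails for~$W$ with probability at most $2n^{-2|W|}$. A union bound completes the proof.
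\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $p':=(1+1/k)p$ and $h:=\lceil L^4/p\rceil$. We first show that whp, for every set~$W$ with $|W|\ge L^6/(2p^2)$, fewer than $h$ vertices have more than $p'|W|$ neighbors in~$W$. A set $T$ of $h$ such vertices sends at least $h(p'|W|-h)\ge(1+1/(2k))hp|W|$ edges to $W\setminus T$. By Chernoff's bound this has probability at most $e^{-hp|W|/(12k^2)}\le e^{-L^2|W|/12}$, which suffices for a union bound.

Let $f_i(y)$ be the largest number of ordered $i$-cliques in a set of at most $y$ vertices. For $i\ge2$ and $L^6p^{-i}\le y\le n$, the property above gives
\[
f_i(y)\le yf_{i-1}(p'y)+hf_{i-1}(y).
\]
Since $h\le yp^{i-1}$, induction on~$i$ yields $f_i(y)\le(2y)^i(p')^{\binom i2}$. Finally, $(1+1/k)^{\binom j2}\le e^k$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}
The ideal result would be two explicit values for all $n^{-2/5}\ll p\ll1$. We fall short of it in three ways.

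\begin{itemize}[leftmargin=1.5em]
\item\textbf{Two values.} For $p<n^{-1/40}$ the remaining vertices cost us a bounded number of colors rather than one, even in the last case of Theorem~\ref{thm:main}. We have not optimized the exponent $1/40$.
\begin{problem}
Is $\chi_c(\Gnp)$ concentrated on two values for all $n^{-2/5}\ll p\ll1$?
\end{problem}

\item\textbf{Correction terms.} We do not expect $\chi^*$ to be accurate up to $O(1)$ when $p\le n^{-1/4}$. Heuristically, cliques that share an edge shift the answer by $p^{-1/2+o(1)}$ when $k=3$, and by a power of $\log n$ when $k=4$. These match the first two error terms of Theorem~\ref{thm:main}, but we have not proved that those terms are necessary.
\begin{problem}
Find a correction to~\eqref{def:chi} that is accurate up to $O(1)$ for $n^{-2/5}\ll p\le n^{-1/4}$.
\end{problem}

\item\textbf{The windows.} When $np^5=\Theta(\log n)$ our error is $O(p^{-\eps})$, and when $np^4=\Theta(\log n)$ it is $O(p^{-1/2-\eps})$. The window $np^3=\Theta(\log n)$, which lies outside the range of~\eqref{eq:FW}, is covered only for $np^3>3\log n$.
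\end{itemize}

\end{document}
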